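\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Star}{S}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Lin}{Span}
\DeclareMathOperator{\Dr}{Dr}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\fan}{\mathrm{fan}}

\begin{document}

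\title{Cycles, cocycles, and duality in families of tropical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T10, 14C17, 05B35}

\begin{abstract}
We prove Poincar\'e duality, with integer coefficients, for smooth families of tropical manifolds over an arbitrary rational polyhedral base: the cocycles on the total space are isomorphic to the relative cycles. Over a point this is the duality theorem of Gross and Shokrieh. For the identity morphism it says that on every rational polyhedral space, however singular, the cocycles are precisely the natural operations on tropical cycles.
\end{abstract}

\maketitle

\section{Introduction}

A tropical cycle is a balanced weighted polyhedral set, and a tropical cocycle is given locally by a piecewise polynomial modulo the ideal of affine functions \cite{KP08,Fra13}. Gross and Shokrieh \cite[Theorem B]{GS21} proved that on a tropical manifold $X$ the map $C^*(X)\to Z_*(X)$, $a\mapsto a\cdot[X]$, from cocycles to cycles is an isomorphism.

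Tropical manifolds often come in families whose base and total space are not manifolds. The tropical linear spaces with a given underlying matroid, for instance, are parametrized by a Dressian, which need not even be pure-dimensional. We extend the duality theorem to such families, with no hypothesis on the base. As in \cite{GS21}, all spaces are boundaryless.

Our first main result is local. For a conical rational polyhedral set $P$, let $R^*(P)$ be the direct limit of the Chow rings of its smooth fan structures. A class $\theta\in R^*(P\times N_\R)$ with support $X$ cuts out a cycle in each fiber $\{s\}\times N_\R$. We call $\theta$ \emph{flat} if each of these cycles is effective and has support equal to the fiber $X_s$.

\begin{ithm}[= Theorem \ref{thm:thom}]\label{thm:A}
Let $P$ be any conical rational polyhedral set, and let $\theta\in R^*(P\times N_\R)$ be a flat class with support $X$ that cuts out a tropical linear space over the origin. Then multiplication by $\theta$ is an isomorphism from $R^*(X)$ onto the group of classes in $R^*(P\times N_\R)$ supported on $X$.
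\end{ithm}

When $P$ is a point, the target is the group of fan cycles on the linear space, and one recovers the local duality of \cite{GS21}.

\medskip

To globalize, let $\pi\colon X\to S$ be a morphism of rational polyhedral spaces and fix $m\geq\dim S$. A \emph{relative $e$-cycle} is a rule that assigns to every morphism $T\to S$ and every $m$-cycle on $T$, with weights in any abelian group, an $(m+e)$-cycle on $X\times_ST$. The rule must be additive, local, and compatible with proper push-forward and with change of coefficients (Definition \ref{def:rel}). We do \emph{not} ask it to commute with Cartier divisors; the definition mentions neither divisors nor cocycles. Relative $e$-cycles form a group $Z_e(X/S)$, which is $Z_e(X)$ if $S$ is a point.

A relative cycle has a fiber over each point of $S$. We call $\pi$ \emph{smooth} if its fibers are tropical manifolds whose fundamental cycles are the fibers of a relative cycle $[X/S]$. Smooth morphisms need not be local products: the tautological family over a Dressian is smooth (Proposition \ref{prop:dressian}).

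\begin{ithm}[= Theorem \ref{thm:main}]\label{thm:B}
Let $\pi\colon X\to S$ be a smooth morphism of relative dimension $d$ to an arbitrary rational polyhedral space. Then for every $k$ the map
\[
C^k(X)\to Z_{d-k}(X/S),\qquad a\mapsto a\cdot[X/S]
\]
is an isomorphism.
\end{ithm}

The case of a one-point base is the isomorphism of \cite{GS21}, which our proof does not assume. At the other extreme, the identity of any space is smooth. This gives a duality between cycles and cocycles that holds on all spaces.

\begin{icor}[= Corollary \ref{cor:operations}]\label{cor:C}
Let $S$ be any rational polyhedral space and let $1\leq k\leq\dim S$. The intersection pairing identifies $C^k(S)$ with the group of natural operations from $m$-cycles over $S$ to $(m-k)$-cycles if and only if $m\geq\dim S$.
\end{icor}

Along the way we describe the relative cycles of an \emph{arbitrary} morphism: locally they are cocycles with supports (Theorem \ref{thm:rep}). This classifies the natural pull-backs of cycles along morphisms with singular target, extending \cite[Corollary C]{GS21}. We also find that intersection products vary in smooth families, and that intersection numbers are locally constant in proper ones (Corollary \ref{cor:product}).

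\medskip

\noindent\emph{Related work.}
Fran\c cois \cite{Fra13} had shown that every cycle on a tropical linear space is cut out by a cocycle. Since \cite{GS21}, Poincar\'e duality for the Chow rings of a fan and its stars has been studied as a property of the support \cite{ADH23}. It has been extended to tropical homology manifolds and quasilinear fans by Amini and Piquerez \cite{AP21,AP23}, and to non-simplicial fans by Schock \cite{Sch21}. All of these results concern the case of a one-point base; Remark \ref{rem:fibers} explains to what extent our theorems allow these more general fibers. Fibers and fiber products over a smooth base were constructed in \cite{FH13}.

Our relative cycles are modelled on the operational classes of Fulton and MacPherson \cite{FM81}; compare also \cite{SV00}. The view of cocycles as families of cycles goes back to Friedlander and Lawson \cite{FL92}. We borrow the use of the diagonal from \cite{AR10,FR13}, and the induction by deletion and contraction from \cite{Sha13,Fra13,AP21}.

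\section{Preliminaries}

\subsection*{Notation}
We use the terminology of \cite{GS21} and abbreviate ``conical rational polyhedral set'' to \emph{conical set}. Rational polyhedral spaces are finite-dimensional, and $\LC_yY$ is the local cone of $Y$ at $y$. The lattice $N$ has rank $r$ and coordinates $x_1,\dots,x_r$. A \emph{piecewise linear function} on a conical set is continuous and is linear with integer slopes on the cones of some fan structure. A \emph{character} is a homomorphism to $\Q/\Z$. Pull-backs of cocycles are usually omitted from the notation.

\subsection{Cocycles}
The Chow ring $R^*(\Sigma)$ of a smooth fan is the Chow ring of its toric variety. It is spanned by the classes $x_\sigma$ of the orbit closures $V(\sigma)$, and $x_\sigma$ is the product of the Courant functions of the rays of $\sigma$. We set $R^*(P)=\varinjlim R^*(\Sigma)$, over the smooth fans with support $P$. The transition maps are injective, because push-forward is a left inverse. The stalk at $y$ of the sheaf of cocycles on a space $Y$ is $R^*(\LC_yY)$, and a class in $R^*(P)$ defines a cocycle on $P$; see \cite[\S\S2 and 4]{GS21}. We use the following standard facts.

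\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The ring $R^*(P)$ is generated by $R^1(P)$, the group of piecewise linear functions modulo linear ones. For a subfan $\Sigma_0\subseteq\Sigma$, the restriction $R^*(\Sigma)\to R^*(\Sigma_0)$ is onto, and its kernel is spanned by the $x_\sigma$ with $\sigma\notin\Sigma_0$.
\item\label{C2} The germ of $a\in R^*(\Sigma)$ at a point of $\relint\sigma$ is the pull-back of $a|_{V(\sigma)}\in R^*(\Star_\Sigma(\sigma))$, where $\Star_\Sigma(\sigma)$ is the star fan. It vanishes if and only if $a|_{V(\sigma)}=0$, and then $x_\sigma a=0$. Hence the support of $a$ is a conical set, and $ab=0$ whenever $b$ restricts to zero on it.
\end{enumerate}

\subsection{Cycles with coefficients}
Let $G$ be an abelian group. The $G$-valued Minkowski weights on the $j$-dimensional cones of $\Sigma$ form the group $\Hom(R^j(\Sigma),G)$. Passing to the limit over refinements gives the group $Z_j^\fan(P;G)$ of fan cycles. As for $G=\Z$, these groups are the stalks of a sheaf of cycles on any rational polyhedral space $Y$. Its sections $Z_j(Y;G)$ are acted on by cocycles.

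Characters separate the elements of an abelian group. So a cycle $A$ is zero if $\chi_*A=0$ for all characters $\chi$. Likewise,
\begin{equation}\label{eq:kron}
a\in R^k(P)\text{ is zero if }\deg(a\cdot A)=0\text{ for all }A\in Z_k^\fan(P;\Q/\Z).
\end{equation}
By Poincar\'e duality for smooth complete toric varieties \cite{FS97}, intersecting with $[N_\R]$ gives an isomorphism
\begin{equation}\label{eq:FS}
R^*(N_\R)\otimes G\cong Z_*^\fan(N_\R;G).
\end{equation}
Thus products, push-forwards along linear maps, and the projection formula for fan cycles \cite{AR10} extend to all $G$. If $f$ is a proper morphism, or if $f$ is linear and $A$ is a fan cycle, the germs of the push-forward are
\begin{equation}\label{eq:push}
(f_*A)_{y'}=\sum_{f(y)=y'}(d_yf)_*A_y .
\end{equation}
The sum is finite, because a fan cycle that is invariant under translation along a line in the kernel has push-forward zero.

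On $N_\R\times N_\R$ consider the class $\delta=\prod_i\max(x_i,x_i')$, which is supported on the diagonal. If $A$ is a cycle on $Y$ and $x\colon Y\to N_\R$ is a morphism, then $\delta\cdot(A\times N_\R)$ is the copy of $A$ on the graph of $x$.

\begin{lem}\label{lem:int}
Let $Q$ be a conical set and let $p$ denote projection along $N_\R$. There is a unique map $\int\colon R^k(Q\times N_\R)\to R^{k-r}(Q)$ such that
\[
p_*\big(b\cdot(A\times N_\R)\big)=\big(\textstyle\int b\big)\cdot A
\]
for every linear map $Q'\to Q$ of conical sets and every fan cycle $A$ on $Q'$. It is $R^*(Q)$-linear, commutes with base change, and satisfies $(\int b)_q=\sum_x\int b_{(q,x)}$.
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{eq:kron}. For existence we may assume by \ref{C1} that $Q$ is a vector space, and define $\int b$ by the formula with $A=[Q]$. Embed $Q'$ by its graph in a vector space $Q\times Q''$. The formula holds for $A=[Q\times Q'']$, hence for all $A$ by \eqref{eq:FS} and the projection formula. The remaining claims follow from \eqref{eq:kron}, the projection formula and \eqref{eq:push}.
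\end{proof}

For $r=1$ and a piecewise linear function $\phi$, we have $\int\phi=\phi(0,1)+\phi(0,-1)$.

\section{Poincar\'e duality for families of fans}

\subsection{Detecting cocycles}
Let $\Sigma$ be a smooth fan with support $P$. For $\sigma\in\Sigma$ let $U_\sigma\subseteq P$ be the open star, that is, the union of the relative interiors of the cones containing $\sigma$. The identity map of $G=R^j(\Star_\Sigma(\sigma))$ is a $G$-valued Minkowski weight on $\Star_\Sigma(\sigma)$. It defines a cycle $w_{\sigma,j}$ of dimension $j+\dim\sigma$ on $U_\sigma$. Only finitely many of these cycles are nonzero, and their dimensions are at most $\dim P$.

\begin{lem}\label{lem:detect}
Let $a$ be a cocycle on an open set $W\subseteq P\times N_\R$. If $a\cdot(w_{\sigma,j}\times N_\R)=0$ on $W\cap(U_\sigma\times N_\R)$ for all $\sigma$ and $j$, then $a=0$.
\end{lem}

\begin{proof}
We first show that a class $b\in R^*(Q)$ supported at the origin lies in $R^*(\Theta)$ for \emph{every} smooth fan structure $\Theta$ on $Q$. Every subdivision of $\Theta$ is refined by a sequence of stellar subdivisions at two-dimensional cones \cite[\S2]{DP85}. So it suffices to descend $b$ along one blow-up $f$, with center $Z$ of codimension two and exceptional divisor $g\colon E\to Z$. By the blow-up formula \cite[\S6.7]{Ful98} we can write $b=f^*b'+\iota_*g^*z$, where $\iota$ is the inclusion of $E$. By \ref{C2},
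\[
0=b|_E=g^*(b'|_Z)+c_1(\mathcal O_E(-1))\,g^*z .
\]
The projective bundle formula gives $z=0$, so $b=f^*b'$.

Now suppose that $a$ is homogeneous and $a_y\neq0$. Choose a smooth fan structure $\Delta$ on the local cone at $y$ that refines the subdivision induced by the sets $\sigma\times N_\R$ and on which $a_y$ is defined. Let $\eta\in\Delta$ be maximal with $a_y|_{V(\eta)}\neq0$, and move $y$ slightly in a direction in $\relint\eta$. The new point $y'$ lies in $\relint\sigma\times N_\R$ for some $\sigma$, and its local cone splits as
\[
\Lin\eta\times Q,\qquad Q=\R^n\times|\Star_\Sigma(\sigma)|.
\]
The germ $a_{y'}$ is pulled back from a class $b\neq0$ on $Q$. By the maximality of $\eta$, this class is supported at the origin.

Take for $\Theta$ the product of the fan of $(\mathbb P^1)^n$ with $\Star_\Sigma(\sigma)$. Then
\[
b\in R^*(\Theta)=R^*(\Star_\Sigma(\sigma))[u_1,\dots,u_n]/(u_1^2,\dots,u_n^2).
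\]
Restricting to a toric divisor of the $i$-th factor sets $u_i=0$, and it kills $b$. Hence $b=u_1\cdots u_nb_0$ with $0\neq b_0\in R^j(\Star_\Sigma(\sigma))$ for some $j$. The germ of $a\cdot(w_{\sigma,j}\times N_\R)$ at $y'$ is then $\Lin\eta$ with weight $b_0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:half}
Let $\psi$ be piecewise linear on a conical set $Q$, and let $b\in R^k(Q\times\R)$ be supported on $\{t\geq\psi\}$. Then $b$ restricts to zero on $\{t\leq\psi\}$.
\end{lem}

\begin{proof}
Let $A$ be a fan $k$-cycle on $\{t\leq\psi\}$, and put $\mu(q,t,u)=(q,t-u)$. The $1$-cycle $\mu^*b\cdot(A\times\R)$ is supported on $\{u\leq0\}$, so it is annihilated by $\max(u,0)$. Since $\max(u,0)\cdot(A\times\R)=A\times\{0\}$, we get $\deg(b\cdot A)=0$. Now apply \eqref{eq:kron}.
\end{proof}

\subsection{Duality for flat classes}
The next lemma is all we need to know about tropical linear spaces.

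\begin{lem}\label{lem:matroid}
Let $L\subsetneq N_\R$ be a tropical linear space. There is a primitive vector $v\in N$ with $-v\notin L$ such that the projection along $v$ pushes $[L]$ forward to the fundamental cycle of a tropical linear space, and such that either $v\notin L$ or $\LC_vL/\R v$ is a tropical linear space.
\end{lem}

\begin{proof}
If $\Lin L\neq N_\R$, take a basis vector of a complement of $N\cap\Lin L$ in $N$. Otherwise we may assume that $L=L_\M\subseteq\R^E/\R\mathbf 1$ for a simple matroid $\M$ on $E$. Since $L\neq N_\R$, some $i\in E$ is not a coloop. Let $v$ be the $i$-th basis vector. Then $-v\notin L$, because $E\setminus i$ is not a flat. The push-forward is $[L_{\M\setminus i}]$ and $\LC_vL/\R v=L_{\M/i}$; see \cite[\S2]{Sha13}.
\end{proof}

\begin{defn}
Let $P$ be a conical set and let $\theta\in R^{r-d}(P\times N_\R)$ have support $X$. For $s\in P$, let $[\theta_s]$ be the $d$-cycle on $N_\R$ cut out by the restriction of $\theta$ to $\{s\}\times N_\R$. We call $\theta$ \emph{flat} if every $[\theta_s]$ is effective and has support $X_s=\{x\mid(s,x)\in X\}$.
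\end{defn}

The inclusion $|[\theta_s]|\subseteq X_s$ always holds. It follows that the pull-back of a flat class along a linear map $P'\to P$ is flat, with support $X\times_PP'$.

\begin{thm}\label{thm:thom}
Let $\theta\in R^{r-d}(P\times N_\R)$ be flat with support $X$, and suppose that $[\theta_0]=[L]$ for a tropical linear space $L$. Then multiplication by $\theta$ is an isomorphism from $R^k(X)$ onto the group of classes in $R^{k+r-d}(P\times N_\R)$ supported on $X$.
\end{thm}

\begin{proof}
The map is well defined by \ref{C1} and \ref{C2}. We prove the following two statements by induction on $r$, for all $P$ at once.
\begin{enumerate}[label=(\roman*)]
\item Every class supported on $X$ is a multiple of $\theta$.
\item If $a$ is a germ of a cocycle on $P\times N_\R$ at a point of $X$ and $a\theta=0$, then $a|_X=0$.
\end{enumerate}
Statement (i) for all bases implies (ii). Indeed, give $X\times N_\R$ the coordinates $(s,x,x')$. The class $\theta(s,x')$ is flat over the base $X$, and its support $X\times_PX$ contains that of $\delta$. So (i) gives
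\begin{equation}\label{eq:diag}
\delta=\widetilde\delta\cdot\theta(s,x')\qquad\text{for some }\widetilde\delta\in R^*(X\times N_\R).
\end{equation}
If $a\theta=0$ at $(s,x)$, then $a(s,x')\delta=0$ at $(s,x,x)$. Applying this to $A\times N_\R$, we see that $a\cdot A=0$ for every germ $A$ of a cycle on $X$ at $(s,x)$. Hence $a|_X=0$ by \eqref{eq:kron}.

It remains to prove (i). If $L=N_\R$, then $\theta=1$ and there is nothing to show. Otherwise choose $v$ as in Lemma \ref{lem:matroid} and write $N=N'\times\Z$ with $v=(0,1)$. Put $Q=P\times N'_\R$, and let $p\colon Q\times\R\to Q$, $(q,t)\mapsto q$, be the projection. Integrals are taken along $p$. We will use the induction hypothesis for $N'$ over the bases $P$ and $P\times\R$.

\smallskip
\emph{Step 1: the class $\theta'=\int\theta$ is flat, with support $X'=p(X)$.}
By Lemma \ref{lem:int} it is supported on $X'$, and $[\theta'_s]=p_*[\theta_s]$ is effective. Let $q=(s,x')\in X'$. Since $X$ is a closed cone not containing $(0,-v)$, the set $X\cap p^{-1}(q)$ has a lowest point. The germ of $[\theta_s]$ at that point is nonzero and not invariant under translation along $v$. By the balancing condition, a cycle all of whose facets are parallel to $v$ is invariant under such translations. So the germ has a facet that is not parallel to $v$. As all weights are nonnegative, $x'$ lies in the support of $p_*[\theta_s]$. This proves flatness. By Lemma \ref{lem:matroid}, the induction hypothesis applies to $\theta'$.

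\smallskip
\emph{Step 2: we have $\theta=\max(0,t-\psi)\,\theta'$ for a piecewise linear function $\psi$ on $Q$.}
Since $\theta$ is supported on $X'\times\R$, statement (i) gives $\theta=\phi\theta'$ with $\phi$ piecewise linear on $Q\times\R$. The class $\theta$ vanishes at $(q,t)=(0,-1)$. By (ii), after subtracting a linear function we may assume that $\phi|_{X'\times\R}$ vanishes near this point. Thus for every $q\in X'$ we have
\[
\phi(q,t)=0\quad(t\ll0),\qquad \phi(q,t)=nt-\psi(q)\quad(t\gg0),
\]
with $n\in\Z$ and $\psi$ piecewise linear on $Q$. Integrating gives $\theta'=n\theta'$, so $n=1$.

Fix $s$, and let $x'$ be a general point of $X'_s$. Each break point of $t\mapsto\phi(s,x',t)$ lies in the interior of a facet of $[\theta_s]=\phi(s,\cdot)\cdot([\theta'_s]\times\R)$, whose weight is a positive multiple of the change of slope. So this function is convex. By continuity $\phi(q,\cdot)$ is convex for all $q\in X'$. Its slopes are integers between $0$ and $1$, which forces $\phi=\max(0,t-\psi)$ on $X'\times\R$. The claim follows from \ref{C2}.

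\smallskip
\emph{Step 3: the class $\theta''=-\psi\theta'\in R^*(Q)$.}
Let $X''$ be its support. By Step 2, $\theta$ vanishes on $\{t<\psi\}$ and agrees with $\theta''$ on $\{t>\psi\}$. Hence $\theta''$ is flat, and $X$ is contained in the union of the graph of $\psi$ and the set
\[
H=\{(q,t)\mid q\in X'',\ t\geq\psi(q)\}.
\]
If $v\notin L$, then $[\theta''_0]=0$, so $\theta''=0$ by flatness. Otherwise $[\theta''_0]=[\LC_vL/\R v]$, and the induction hypothesis applies to $\theta''$.

\smallskip
\emph{Step 4: conclusion.}
Let $\beta$ be supported on $X$. Then $\int\beta$ is supported on $X'$, so it equals $a\theta'$ for some $a$. Replacing $\beta$ by $\beta-a\theta$, we may assume that $\int\beta=0$.

Let $A$ be a germ of a cycle at a point $q\in Q\setminus X''$. Over a neighborhood of $q$, the cycle $\beta\cdot(A\times\R)$ is supported on the graph of $\psi$, and its push-forward is zero by Lemma \ref{lem:int}. The projection is injective on the graph and has lattice index one on each of its cells, so this cycle is zero. By Lemma \ref{lem:detect}, $\beta$ vanishes on $(Q\setminus X'')\times\R$. Hence $\beta$ is supported on $H$. If $\theta''=0$ we are done.

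Otherwise $\beta=b\theta''$ by (i), and $b|_{X''\times\R}$ is supported on $H$ by (ii). By Lemma \ref{lem:half}, $b$ restricts to zero on $H^-=(X''\times\R)\cap\{t\leq\psi\}$. Choose a smooth fan on $Q\times\R$ on which $b$ and $\theta''$ are defined, which has $X''\times\R$ as the support of a subfan, and on each cone of which $t-\psi$ is linear and does not change sign. By \ref{C1}, $b$ is a combination of classes $x_\eta$ with $\eta\not\subseteq H^-$.

If $\eta\not\subseteq X''\times\R$, then $x_\eta\theta''=0$. Otherwise $\eta$ has a ray on which $t>\psi$. The Courant function of this ray vanishes on $\{t\leq\psi\}$, so $x_\eta\max(0,\psi-t)=0$. Since $\theta-\theta''=\max(0,\psi-t)\theta'$ modulo linear functions, we get $x_\eta\theta''=x_\eta\theta$. Therefore $\beta=b\theta''$ is a multiple of $\theta$.
\end{proof}

\begin{rem}\label{rem:fibers}
The proof applies without change when $L$ is quasilinear in the sense of \cite{Sch21}, since Lemma \ref{lem:matroid} then follows from the definition. For constant families one can go further. Let $\theta$ be pulled back from the class of a fan $L\subseteq N_\R$ all of whose stars satisfy integral Poincar\'e duality. Then $L\times L$ and $L\times N_\R$ have the same property \cite[\S2.2]{Sch21}. The first fact gives a class $\widetilde\delta$ cutting out the diagonal of $L$, and the second gives \eqref{eq:diag}. This implies (ii) as above, and (i) follows by integrating $\beta(s,x)\delta=\beta(s,x)\widetilde\delta\,\theta(s,x')$ over $x$. Theorem \ref{thm:main} extends accordingly. We do not know whether it holds for non-constant families with such fibers.
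\end{rem}

\subsection{Generators for cycles}
A cycle on an open subset of $P$ need not extend to $P$, so no finite set of cycles on $P$ can be expected to generate all germs. This changes on $P\times\R$. The following construction is a tropical form of the deformation to the normal cone.

\begin{lem}\label{lem:extend}
For all $\sigma$ and $j$ there is a fan cycle $\Gamma_{\sigma,j}$ on $P\times\R$ that agrees with $w_{\sigma,j}\times\{0\}$ in a neighborhood of $U_\sigma\times\{0\}$.
\end{lem}

\begin{proof}
Write $w=w_{\sigma,j}$, $U=U_\sigma$ and $n=\dim w$. We may assume that $\sigma\neq0$. Let $\phi\geq0$ be the minimum of the Courant functions of the rays of $\sigma$, so that $U=\{\phi>0\}$. The function
\[
\tau=\max(t,0)-2\max(t,\phi)+\max(t,2\phi)
\]
vanishes outside $\{0\leq t\leq2\phi\}$ and equals $\max(t,0)$ near $U\times\{0\}$. Let $\Gamma_{\sigma,j}$ be the closure of the cycle $\tau\cdot(w\times\R)$ on $U\times\R$. The added points lie in $\partial U\times\{0\}$, and we must check balancing there.

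Subdivide $\Sigma$ so that $\phi$ is linear on its cones. The facets are of two kinds. First, over each $n$-dimensional cone $\eta$ of $w$ there are the graphs of $0$, $\phi$ and $2\phi$, with weights $w(\eta)$, $-2w(\eta)$ and $w(\eta)$. Second, there are vertical cones over $(n-1)$-dimensional cones that meet $U$. The latter meet $\partial U\times\{0\}$ in dimension at most $n-2$, so they play no role. If $\xi\subseteq\partial U$ is a facet of $\eta$ with lattice normal vector $u$, then the three graphs over $\eta$ contribute
\[
w(\eta)\otimes\big((u,0)-2(u,\phi(u))+(u,2\phi(u))\big)=0
\]
to the balancing condition at $\xi\times\{0\}$.
\end{proof}

Let $\Gamma_i\in Z^\fan_{n_i}(Q;G_i)$ be finitely many fan cycles. A \emph{$k$-combination} of them is a finite expression $\sum_lb_l\cdot\chi_{l*}\Gamma_{i_l}$, where $b_l\in R^{n_{i_l}-k}(Q)$ and $\chi_l$ is a character of $G_{i_l}$. Its value is a $k$-cycle with weights in $\Q/\Z$.

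\begin{lem}\label{lem:algebra}
\begin{enumerate}[label=(\alph*)]
\item Let $A\in Z_k^\fan(Q;\Q/\Z)$. If $a\cdot A=0$ for every $a\in R^k(Q)$ that annihilates all $\Gamma_i$, then $A$ is a $k$-combination of the $\Gamma_i$.
\item Let $\Gamma_i'\in Z^\fan_{n_i-k}(Q;G_i)$. Suppose that $\sum_lb_l\cdot\chi_{l*}\Gamma'_{i_l}=0$ for every $k$-combination $\sum_lb_l\cdot\chi_{l*}\Gamma_{i_l}$ with value zero. Then there is $a\in R^k(Q)$ with $\Gamma'_i=a\cdot\Gamma_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth fan $\Delta$ on which all the given cycles are defined, and consider
\[
\Phi\colon R^k(\Delta)\to K=\bigoplus_i\Hom(R^{n_i-k}(\Delta),G_i),\qquad a\mapsto(a\cdot\Gamma_i)_i .
\]
The groups $R^j(\Delta)$ are finitely generated and $\Q/\Z$ is injective. Hence the character group of $K$ is $\bigoplus_iR^{n_i-k}(\Delta)\otimes\Hom(G_i,\Q/\Z)$. In other words, every character of $K$ has the form
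\[
(B_i)_i\mapsto\sum_l\deg(b_l\cdot\chi_{l*}B_{i_l}).
\]
Its composite with $\Phi$ is the Minkowski weight $\sum_lb_l\cdot\chi_{l*}\Gamma_{i_l}$.

In (a), the character $A$ of $R^k(\Delta)$ vanishes on $\ker\Phi$, so it factors through a character of $K$. In (b), every character of $K$ that vanishes on the image of $\Phi$ vanishes on $(\Gamma'_i)_i$, so this element lies in the image.
\end{proof}

\begin{prop}\label{prop:generate}
For every $y\in P$, every germ at $(y,0)$ of a $\Q/\Z$-valued cycle supported on $P\times\{0\}$ is a combination of the germs of the cycles $\Gamma_{\sigma,j}$.
\end{prop}

\begin{proof}
A cocycle that annihilates all $\Gamma_{\sigma,j}$ near $(y,0)$ restricts on $P\times\{0\}$ to a cocycle that annihilates all $w_{\sigma,j}$ near $y$. This restriction vanishes near $y$ by Lemma \ref{lem:detect}. Now apply Lemma \ref{lem:algebra}(a).
\end{proof}

\section{Poincar\'e duality for families of tropical manifolds}

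\subsection{Relative cycles}
Let $\pi\colon X\to S$ be a morphism of rational polyhedral spaces. For a morphism $T\to S$ we write $X_T=X\times_ST$. Fix an integer $m\geq0$.

\begin{defn}\label{def:rel}
A \emph{relative $e$-cycle} on $X$ over $S$ is a collection of homomorphisms
\[
c\colon Z_m(T;G)\to Z_{m+e}(X_T;G),
\]
one for each morphism $T\to S$ and each abelian group $G$, that commute with restriction to open subsets of $T$, with push-forward along proper morphisms $T'\to T$ over $S$, and with homomorphisms $G\to G'$. We denote the group of relative $e$-cycles by $Z_e(X/S)$.
\end{defn}

Except in Corollary \ref{cor:operations}, we assume that $m\geq\dim S$. We will see that the group is then independent of $m$.

Relative cycles on open subsets of $X$ form a sheaf. By the projection formula, cocycles on $X$ act on them by $(a\cdot c)(A)=a\cdot c(A)$. If $S$ is a point and $m=0$, then $c\mapsto c([S])$ identifies $Z_e(X/S)$ with $Z_e(X)$.

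Let $A$ be a cycle of dimension $j<m$ on $T$. Translations are proper, so $c(A\times\R^{m-j})$ is invariant under translation by $\R^{m-j}$. It therefore equals $c(A)\times\R^{m-j}$ for a unique cycle $c(A)$. This extends $c$ to cycles of dimension at most $m$, with the same three compatibilities, and
\[
c(A\times\R)=c(A)\times\R\qquad(\dim A<m).
\]
In particular, $c$ has a \emph{fiber} $c([s])\in Z_e(X_s)$ over each $s\in S$.

If $z\in X_T$ lies over $y\in T$, the germ of $c(A)$ at $z$ depends only on the germ of $A$ at $y$. So $c$ acts on germs, which we regard as fan cycles on the local cones. The next lemma shows that two further compatibilities are automatic.

\begin{lem}\label{lem:auto}
Let $c$ be a relative cycle, let $z\in X_T$ lie over $y\in T$, and consider cycles of dimension at most $m$.
\begin{enumerate}[label=(\alph*)]
\item Let $A$ be a germ of a cycle at $(y,0)\in T\times\R^n$, and let $p$ denote projection along $\R^n$. Then $c(p_*A)_z=p_*\big(c(A)_{(z,0)}\big)$.
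\item If $A$ and $b$ are germs of a cycle and of a cocycle at $y$, then $c(b\cdot A)_z=b\cdot c(A)_z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda_0\subseteq\R^2$ be the standard tropical line. We claim that $c(B\times\Lambda_0)=c(B)\times\Lambda_0$ if $\dim B<m$. The difference is supported on $X_T\times\{0\}$, because $\Lambda_0$ is locally isomorphic to $\R$ away from its vertex. The linear function with slopes $1,1,-2$ on the three rays is a proper map $\Lambda_0\to\R$ that pushes $[\Lambda_0]$ forward to $2[\R]$. It therefore pushes the difference forward to zero. As it is injective on $X_T\times\{0\}$, the claim follows.

(a) We may assume that $n=1$. Represent $A$ by a fan cycle on $\LC_yT\times\R$. If $V$ is a small neighborhood of $y$, then on $V\times\{\pm t>1/2\}$ the cycle $A$ has the form $A_\pm\times\R$. Let $\Lambda$ be the compact tropical curve obtained by attaching a loop to each end of $[-1,1]$, with both vertices modelled on $\Lambda_0$. Extend $A|_{V\times(-1,1)}$ to a cycle $\overline A$ on $V\times\Lambda$ by using $A_\pm\times[\Lambda]$ over the two components of $\Lambda\setminus[-1/2,1/2]$.

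For $\lambda\in\Lambda\setminus\{0\}$, the germ of $\overline A$ at $(y,\lambda)$ is $A_\pm\times\R$ or $A_\pm\times\Lambda_0$. So the germ of $c(\overline A)$ at $(z,\lambda)$ is $c(A_\pm)\times\R$ or $c(A_\pm)\times\Lambda_0$. All these germs have push-forward zero along $\Lambda$. The projection $V\times\Lambda\to V$ is proper, so its push-forward commutes with $c$, and \eqref{eq:push} gives (a).

(b) By \ref{C1} we may assume that $b$ is a piecewise linear function $\phi$. Consider the modification $\widetilde A=\max(t,\phi)\cdot(A\times\R)$, which has the same dimension as $A$. It vanishes on $\{t>\phi\}$, equals $(\phi\cdot A)\times\R$ on $\{t<\phi\}$, and satisfies $p_*\widetilde A=A$. Let
\[
D=c(\widetilde A)-\max(t,\phi)\cdot(c(A)\times\R),\qquad F=c(\phi\cdot A)-\phi\cdot c(A),
\]
taken as germs at $(z,0)$ and $z$. Then $D$ vanishes on $\{t>\phi\}$ and equals $F\times\R$ on $\{t<\phi\}$. By (a) we have $p_*D=0$. The projection is injective with lattice index one on the graph of $\phi$, so $D$ has no facet in this graph. If $F$ had a facet of nonzero weight, $D$ would be unbalanced along the graph of $\phi$ over that facet. Hence $F=0$.
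\end{proof}

\subsection{Relative cycles are cocycles with supports}
For $I\subseteq\{1,\dots,n\}$ let $h_I=\prod_{i\in I}\max(t_i,0)\in R^*(\R^n)$. We regard it as a germ at any point of $\R^n$ by translation.

\begin{lem}\label{lem:plucker}
Let $B$ be a cycle on an open subset of $Y\times\R^n$, and let $p$ be the projection to $Y$. If $p_*(h_I\cdot B_z)=0$ for all points $z$ and all $I$, then $B=0$.
\end{lem}

\begin{proof}
At a general point $z$ of a facet, $B_z$ is a linear space with a weight $g$. Let $\omega$ generate the top exterior power of its lattice. Write $\omega=\sum_I\omega_I\wedge e_I$, where $e_I$ is the wedge of the basis vectors of $\Z^n$ indexed by $I$ and the $\omega_I$ are multivectors in the directions of $Y$.

Intersecting with $\max(t_i,0)$ corresponds to contracting with $t_i$. Hence $p_*(h_I\cdot B_z)$ is the linear space of $\omega_I$ with weight $\nu_Ig$, where $\nu_I$ is the greatest common divisor of the coordinates of $\omega_I$. Since $\omega$ is primitive, the $\nu_I$ have no common factor. So $g=0$.
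\end{proof}

\begin{lem}\label{lem:determined}
A relative cycle that annihilates all cycles on open subsets of $S$ is zero.
\end{lem}

\begin{proof}
Locally, any $T$ over $S$ is a closed subspace of an open subset of some $S\times\R^n$, by the graph construction. So it suffices to consider a cycle $A$ on such an open subset. Let $z\in X\times\R^n$ lie over $y\in S\times\R^n$. By Lemma \ref{lem:auto},
\[
p_*(h_I\cdot c(A)_z)=c\big(p_*(h_I\cdot A_y)\big)=0 .
\]
Now apply Lemma \ref{lem:plucker}.
\end{proof}

An open subset $W\subseteq S\times N_\R$ carries the relative $r$-cycle $[W/S]\colon A\mapsto(A\times N_\R)|_{W_T}$.

\begin{lem}\label{lem:relations}
Let $c$ be a relative cycle on $W$ over $S$, and let $z=(y,x)\in W_T$. Let $A_l$ be finitely many germs of cycles at $y$, of dimension at most $m$, and let $b_l$ be germs of cocycles at $z$. If $\sum_lb_l\cdot(A_l\times N_\R)=0$ at $z$, then $\sum_lb_l\cdot c(A_l)=0$ at $z$.
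\end{lem}

\begin{proof}
Choose a neighborhood $V\times V'\subseteq W_T$ of $z$ on which the relation holds. On $V\times V'\times V'$, with coordinates $(y,x,x')$, consider the cycle
\[
B=\sum_lb_l(y,x')\cdot\big(c(A_l)\times N_\R\big).
\]
Let $p$ forget $x'$, and take germs at an arbitrary point. By Lemmas \ref{lem:int} and \ref{lem:auto}(b),
\begin{align*}
p_*(h_I\cdot B)&=\sum_l\big({\textstyle\int}h_Ib_l\big)\cdot c(A_l)
=c\Big(\sum_l\big({\textstyle\int}h_Ib_l\big)\cdot A_l\Big)\\
&=c\Big(p_*\Big(h_I\cdot\sum_lb_l\cdot(A_l\times N_\R)\Big)\Big)=0 .
\end{align*}
Hence $B=0$ by Lemma \ref{lem:plucker}. Finally, $\delta\cdot B$ is the copy of $\sum_lb_l\cdot c(A_l)$ on $\{x=x'\}$.
\end{proof}

\begin{thm}\label{thm:rep}
For every open subset $W\subseteq S\times N_\R$ and every $k\in\Z$, the map
\[
C^k(W)\to Z_{r-k}(W/S),\qquad a\mapsto a\cdot[W/S]
\]
is an isomorphism. Consequently, if $X$ is a closed subspace of $W$, then $Z_{r-k}(X/S)$ is the group of cocycles of degree $k$ on $W$ that are supported on $X$.
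\end{thm}

\begin{proof}
Both sides are sheaves on $W$. So we may work near a point $(0,x)$, where $S$ is a neighborhood of $0$ in a conical set $P$ with $\dim P\leq m$. Fix a smooth fan structure on $P$. Injectivity follows from Lemma \ref{lem:detect}, since the cycles $w_{\sigma,j}$ have dimension at most $m$.

Let $c\in Z_{r-k}(W/S)$, and let $\Gamma_i$ be the cycles $\Gamma_{\sigma,j}$ of Lemma \ref{lem:extend}, restricted to $T=S\times\R$. We apply Lemma \ref{lem:algebra}(b) to the germs of $\Gamma_i\times N_\R$ and of $c(\Gamma_i)$ at $((0,0),x)$. Its hypothesis holds by Lemma \ref{lem:relations}, because $c$ commutes with characters. We obtain a neighborhood $V\times J\times V'\subseteq W_T$ of this point, with $J$ an interval, and a cocycle $a$ on it such that
\[
c(\Gamma_i)=a\cdot(\Gamma_i\times N_\R)\qquad\text{on }V\times J\times V'\text{ for all }i.
\]
Let $A$ be a germ of a $\Q/\Z$-valued cycle at a point $y\in V$. By Proposition \ref{prop:generate}, $A\times\{0\}$ is a combination of the $\Gamma_i$ near $(y,0)$. By Lemma \ref{lem:auto}(b), the displayed identity therefore holds with $A\times\{0\}$ in place of $\Gamma_i$, over a neighborhood of $(y,0)$. That is,
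\[
c(A)=a_0\cdot(A\times N_\R),\qquad\text{where }a_0=a|_{V\times\{0\}\times V'}.
\]
Applying characters, we get the same identity for all coefficient groups. By Lemma \ref{lem:determined}, $c=a_0\cdot[W/S]$ on $V\times V'$. This proves surjectivity.

For the last statement, note that the relative cycles on $X$ are the relative cycles on $W$ that vanish on $W\setminus X$.
\end{proof}

Every morphism $X\to S$ is locally of the form in Theorem \ref{thm:rep}, by the graph construction. In particular $Z_e(X/S)$ does not depend on $m\geq\dim S$. Taking $m$ large, we obtain base change maps $Z_e(X/S)\to Z_e(X_T/T)$.

\subsection{Duality for smooth morphisms}

\begin{defn}
A morphism $\pi\colon X\to S$ is \emph{smooth of relative dimension $d$} if each fiber $X_s$ is a tropical manifold of pure dimension $d$, and there is a relative cycle $[X/S]\in Z_d(X/S)$ whose fiber over every $s\in S$ is $[X_s]$.
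\end{defn}

Identity morphisms are smooth, as are projections $S\times F\to S$ with $F$ a tropical manifold. Smoothness is preserved by base change.

\begin{thm}\label{thm:main}
Let $\pi\colon X\to S$ be smooth of relative dimension $d$. Then for every $k$ the map
\[
C^k(X)\to Z_{d-k}(X/S),\qquad a\mapsto a\cdot[X/S]
\]
is an isomorphism.
\end{thm}

\begin{proof}
The map comes from a morphism of sheaves on $X$, so we check it on the stalk at a point $x$. Put $P=\LC_{\pi(x)}S$, and embed $\LC_xX$ in some $P\times N_\R$ so that $\pi$ becomes the projection. By Theorem \ref{thm:rep}, the germs of relative cycles at $x$ are the classes in $R^*(P\times N_\R)$ supported on $\LC_xX$. Let $\theta$ be the class corresponding to $[X/S]$. The map on stalks is then multiplication by $\theta$.

Near the origin we have $[\theta_s]=[X_s]$. It follows by scaling that $\theta$ is flat and that its support is all of $\LC_xX$. Moreover, $[\theta_0]$ is the fundamental cycle of the tropical linear space $\LC_x(X_{\pi(x)})$. Theorem \ref{thm:thom} now gives the result.
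\end{proof}

The case $k=0$ shows that $[X/S]$ is unique, so smoothness is a local condition on $X$.

For $X=S$, a relative $(-k)$-cycle is a natural operation $Z_m(T;G)\to Z_{m-k}(T;G)$ on the cycles over $S$.

\begin{cor}\label{cor:operations}
Let $S$ be a rational polyhedral space, let $1\leq k\leq\dim S$, and let $m\geq0$ be arbitrary. The map $C^k(S)\to Z_{-k}(S/S)$ is an isomorphism if and only if $m\geq\dim S$.
\end{cor}

\begin{proof}
For $m\geq\dim S$, apply Theorem \ref{thm:main} to the identity. Suppose that $m<n=\dim S$. The space $S$ contains a copy of a neighborhood of $0$ in $\R^n$ as an open subset. For $y_0$ near $0$ and small $\epsilon>0$, the cocycle
\[
\max(0,\epsilon-\|y-y_0\|_1)^k
\]
is supported in the $\epsilon$-ball around $y_0$, and it is nonzero at $y_0$. If $m<k$, then $Z_{-k}(S/S)=0$ and the map is not injective.

Let $k\leq m$. Choose a ray from $0$ that lies in no rational hyperplane, and points $y_i\to0$ on it. Choose radii $\epsilon_i$ with $\epsilon_i/\|y_i\|_1\to0$ such that the balls are disjoint. The sum of the corresponding cocycles is a cocycle $a$ on $S\setminus\{0\}$. Every rational hyperplane through $0$ meets only finitely many of the balls.

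Let $f\colon T\to S$ be a morphism and let $A$ be an $m$-cycle on $T$. Near a point of $f^{-1}(0)$, the support of $A$ is mapped into finitely many such hyperplanes. So $f^*a\cdot A$ vanishes near $f^{-1}(0)$, and it extends by zero to a cycle on $T$. This defines an element of $Z_{-k}(S/S)$.

A cocycle inducing this element would agree with $a$ on $S\setminus\{0\}$, by \eqref{eq:kron}. Its support would accumulate at $0$ without containing a segment that ends at $0$. This contradicts \ref{C2}, so the map is not surjective.
\end{proof}

\begin{rem}
Integer weights alone would not suffice in Definition \ref{def:rel}. If $S\subseteq\R^2$ is the union of the rays through $(2,-1)$, $(-1,2)$ and $(-1,-1)$, then $R^1(S)\cong\Z\oplus\Z/3$. The torsion classes annihilate all cycles with integer weights.
\end{rem}

\begin{rem}
Suppose that $S$ is a tropical manifold of dimension $n$ and that $X\to S$ is any morphism. Then $c\mapsto c([S])$ is an isomorphism $Z_e(X/S)\to Z_{n+e}(X)$. This follows locally from Theorem \ref{thm:rep} and duality on the manifold $S\times N_\R$. It recovers the pull-backs of \cite[Corollary C]{GS21} and shows that each of them extends uniquely to all base changes.
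\end{rem}

\begin{cor}\label{cor:product}
Let $\pi\colon X\to S$ be smooth. Then $Z_*(X/S)$ has a commutative ring structure with unit $[X/S]$ that is compatible with base change. The fiber of a product is the tropical intersection product of the fibers. If $\pi$ is proper, then the degree of the fibers of a relative $0$-cycle is locally constant on $S$.
\end{cor}

\begin{proof}
Transport the ring structure of $C^*(X)$ by Theorem \ref{thm:main}. Pull-back of cocycles is a ring homomorphism, and on a tropical manifold the product of cocycles corresponds to the intersection product \cite[Theorem B]{GS21}. If $\pi$ is proper and $c\in Z_0(X/S)$, then $A\mapsto\pi_*c(A)$ is an element of $Z_0(S/S)=C^0(S)$, that is, a locally constant function.
\end{proof}

\subsection{The tautological family over a Dressian}
Let $\M$ be a loop-free matroid on $E$, and let $\Dr(\M)$ be the conical set of valuated matroids with underlying matroid $\M$. For $s\in\Dr(\M)$, the tropical linear space $L_s\subseteq\R^E$ is the set of $x$ such that, for every circuit $C$, the minimum of $x_j+C_j(s)$ over $j\in C$ is attained twice. Here the entries $C_j(s)$ of the valuated circuit are Pl\"ucker coordinates of $s$.

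We use two standard facts \cite{Spe08,BEZ21}. First, $L_s$ is a connected tropical manifold of dimension $\operatorname{rk}\M$. Second, if $i$ is not a coloop, then forgetting the $i$-th coordinate maps $L_s$ onto the linear space $L_{s\setminus i}$ of the deletion.

\begin{prop}\label{prop:dressian}
The projection from $X=\{(s,x)\mid x\in L_s\}$ to $\Dr(\M)$ is smooth. Hence Theorem \ref{thm:main} applies to it, and to its base change along any morphism $S\to\Dr(\M)$.
\end{prop}

\begin{proof}
We construct a class $\theta$ on $\Dr(\M)\times\R^E$, supported on $X$, with $[\theta_s]=[L_s]$ for all $s$. If every element is a coloop, take $\theta=1$. Otherwise let $i$ be an element that is not a coloop, and put $t=x_i$. By induction on $|E|$ and base change, there is such a class $\theta'$ for the family $X'\subseteq\Dr(\M)\times\R^{E\setminus i}$ with fibers $L_{s\setminus i}$. For the circuits $C$ containing $i$, set
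\[
g_C=\min_{j\in C\setminus i}\big(x_j+C_j(s)-C_i(s)\big),\qquad\psi=\max_Cg_C .
\]
A point $(q,t)$ with $q\in X'$ lies in $X$ if and only if $t\geq g_C(q)$ for all such $C$, with equality whenever the minimum defining $g_C(q)$ is attained only once. The fiber of $X$ over $q$ is nonempty. So either it is the ray $[\psi(q),\infty)$, or it is the point $\psi(q)$ and some minimum is attained only once. In the second case $\psi$ agrees, near $q$ in $X'$, with the corresponding function $g_C$, which is linear there.

It follows that $\theta=\max(0,t-\psi)\theta'$ is supported on $X$. The cycle $[\theta_s]$ is then an integer multiple of $[L_s]$. Its push-forward is $[L_{s\setminus i}]$, so the multiple is $1$.
\end{proof}

\end{document}
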